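\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{DEF}{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{REM}{Remark}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{On Disjoint Perfect Matchings in Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomassen (2020) conjectured that, for large $r$, every $r$-regular $r$-edge-connected multigraph of even order has two disjoint perfect matchings. Such a multigraph has a fractional packing of perfect matchings of value $r$. We show that high connectivity and a large fractional packing never suffice for the conclusion, even when the graph is almost regular. For every $r\ge 10$ we construct an $r$-connected simple graph, with all degrees $r$ or $r+1$, which has $2r$ perfect matchings using each edge at most twice, and in which any two perfect matchings intersect. For $r\ge 20$, the same construction shows that the assertion of the conjecture is equivalent to an apparently much stronger one: any two adjacent edges extend to two disjoint perfect matchings. We prove this extension property when the multiple edges contain a spanning matching covered subgraph. The conjecture itself remains open.
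\end{abstract}

\maketitle

\section{Introduction}

A {\bf perfect matching} of a graph $G$ is a set of edges meeting every vertex exactly once. Graphs in this paper are finite and loopless, and may have parallel edges. An $r$-regular graph is {\bf Class I} if its edges can be partitioned into $r$ perfect matchings. It is an {\bf $r$-graph} if at least $r$ edges leave every odd set of vertices. By Edmonds' theorem~\cite{Edmonds}, every $r$-graph has a {\bf fractional packing} of perfect matchings of value $r$. This means that the perfect matchings can be given nonnegative weights with sum $r$ so that those containing any one edge have total weight at most $1$; see Seymour~\cite{Seymour}.

Integral packings can be far smaller. For every $r\ge4$, Rizzi~\cite{Rizzi} found an $r$-graph in which any two perfect matchings intersect. His graphs have even cuts with four edges, and Thomassen~\cite{Thomassen} proposed that such behavior disappears once all cuts are large. We write $\GG_r$ for the class of $r$-regular $r$-edge-connected graphs of even order.

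\begin{conj}[Thomassen]\label{con:T}
There is an integer $r_0$ such that, for $r\ge r_0$, every graph in $\GG_r$ has two disjoint perfect matchings.
\end{conj}

Much of the subsequent work gives upper bounds. Mattiolo and Steffen~\cite{MS} and Ma, Mattiolo, Steffen, and Wolf~\cite{MMSW1} showed that, for even $r\ge4$, a graph in $\GG_r$ need not have $r-2$ disjoint perfect matchings. The latter authors~\cite{MMSW2} constructed $2t$-edge-connected $r$-graphs with at most $3t-6$ of them for $t\ge3$, and Lai and Yan~\cite{LY} lowered this to $t-1$. All of these bounds grow linearly with the connectivity. In the positive direction, Chen, Folz, and Shan~\cite{CFS} proved dense cases of Conjecture~\ref{con:T}.

Two questions arise in any attempt on the conjecture:
\begin{enumerate}
\item Does regularity matter only because it supplies a large fractional packing? That is, is there a constant $c$ such that every $c$-edge-connected graph with a fractional packing of value at least $c$ has two disjoint perfect matchings?
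\item How much freedom is there in choosing the two matchings? In particular, can the conjecture hold while some pairs of adjacent edges cannot be used together?
\end{enumerate}

A positive answer to Question (1) would imply Conjecture~\ref{con:T}. Rizzi's graphs show only that such a constant must exceed $4$. Our main result is that no constant works, even for simple graphs that are nearly regular and have high vertex-connectivity.

\begin{THM}\label{main}
For every $r\ge10$ and every $\varepsilon>0$, there is an $r$-connected simple graph $U$ such that:
\begin{itemize}
\item[(i)] every vertex has degree $r$ or $r+1$, and at most $\varepsilon|V(U)|$ vertices have degree $r+1$;
\item[(ii)] there is a list of $2r$ perfect matchings of $U$ in which every edge is used at most twice;
\item[(iii)] any two perfect matchings of $U$ have a common edge.
\end{itemize}
Moreover, $U$ is the underlying simple graph of a Class I graph in $\GG_{2r}$ with multiplicity two.
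\end{THM}

Thus Conjecture~\ref{con:T} becomes false if the two matchings are also forbidden to use parallel edges, and this happens already for Class I graphs. The construction also answers Question (2).

\begin{THM}\label{equiv}
For every $r\ge20$, the following are equivalent.
\begin{itemize}
\item[(a)] Every graph in $\GG_r$ has two disjoint perfect matchings.
\item[(b)] For every $G\in\GG_r$ and any two distinct edges $f_1,f_2$ with a common end, $G$ has disjoint perfect matchings $M_1\ni f_1$ and $M_2\ni f_2$.
\end{itemize}
\end{THM}

The closest earlier equivalence is that of Ma et al.~\cite{MMSW1}, where a single edge is prescribed. Our last result proves the extension property in (b), for any number of edges, in a class of multigraphs. A connected graph with at least one edge is {\bf matching covered} if each of its edges lies in a perfect matching.

\begin{THM}\label{extend}
Let $G$ be an $r$-graph with a spanning matching covered subgraph $H$ such that any two vertices adjacent in $H$ are joined by at least $k$ edges of $G$. Then, for any distinct edges $f_1,\dots,f_k$ with a common end, $G$ has pairwise disjoint perfect matchings $M_1,\dots,M_k$ with $f_i\in M_i$.
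\end{THM}

We neither prove nor disprove Conjecture~\ref{con:T}, since the graphs in Theorem~\ref{main} are not regular.

The plan of enlarging a local obstruction by substituting graphs for vertices goes back to Rizzi~\cite{Rizzi} and is developed in~\cite{MS,MMSW1,MMSW2,LY}. Nearest to our use of it is the argument of Lai and Yan, who enlarge a set of unusable edges one edge at a time. Our enlargement step is different. It is modeled on Shannon's triangle~\cite{Shannon}, and it keeps the edge-connectivity equal to the degree. To obtain simple graphs we use the vertex replacement of Meredith~\cite{Meredith}.

\section{Notation and terminology}

For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial(X)|$. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $\mu(x,y)$ for the number of edges joining vertices $x$ and $y$. A perfect matching meets $\partial(X)$ whenever $|X|$ is odd.

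Let $G_1$ and $G_2$ be disjoint $r$-regular graphs, let $v_i\in V(G_i)$, and fix a bijection between $\partial(v_1)$ and $\partial(v_2)$. To {\bf splice} $G_1$ and $G_2$ at $v_1$ and $v_2$, we delete these two vertices and merge each pair of corresponding edges into one edge between their remaining ends. We continue to regard every edge of $G_i$ as an edge of the new graph. If a perfect matching contains exactly one merged edge, then it {\bf induces} a perfect matching of each $G_i$.

The following lemma is known; compare \cite[Lemma 2.3]{LY}. We include its short proof.

\begin{LEM}\label{splice}
Splicing two graphs in $\GG_r$ gives a graph in $\GG_r$. If both are Class I, then so is the result.
\end{LEM}

\begin{proof}
The result is $r$-regular and has even order. Put $X_i=V(G_i)\setminus\{v_i\}$. For any partition of $X_i$ into nonempty sets $A$ and $A'$, we have in $G_i$
\begin{equation}\label{half}
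2e(A,A')=d(A)+d(A')-r\ge r.
\end{equation}
So a cut that splits both $X_1$ and $X_2$ has at least $r$ edges. Every other cut is a cut of $G_1$ or of $G_2$. If both graphs are Class I, then every color of an $r$-edge-coloring appears once at $v_1$ and once at $v_2$. We may therefore rename the colors of $G_2$ so that corresponding edges agree.
\end{proof}

\begin{LEM}\label{small}
Let $G$ be an $r$-regular Class I graph on four or six vertices with $\mu(x,y)\le r/2$ for all $x,y$. Then $G\in\GG_r$.
\end{LEM}

\begin{proof}
A cut with odd sides meets all $r$ color classes. Any other cut has a side $\{x,y\}$, and so has $2r-2\mu(x,y)\ge r$ edges.
\end{proof}

A {\bf barrier} of a matching covered graph $H$ is a nonempty set $S$ of vertices such that $H-S$ has exactly $|S|$ odd components. Each single vertex forms a barrier. A graph is {\bf factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Section~\ref{sec:ext} uses the following standard facts; see Lov\'asz and Plummer~\cite{LP}.
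\begin{itemize}
\item[(F1)] (Tutte's theorem.) A graph $G$ of even order has no perfect matching if and only if $G-S$ has at least $|S|+2$ odd components for some $S\subseteq V(G)$.
\item[(F2)] If $S$ is a barrier of a matching covered graph $H$, then $S$ is independent, $H-S$ has no even component, and every perfect matching has exactly one edge leaving each component of $H-S$. If $S$ is a maximal barrier, then these components are factor-critical.
\item[(F3)] If $H$ is a bipartite matching covered graph and $x,y$ lie on opposite sides, then $H-x-y$ has a perfect matching. In particular, every barrier of $H$ lies within one side.
\end{itemize}
By (F2), a matching covered graph stays matching covered if we contract each component of $H-S$ to a vertex. The same is true if we contract everything outside one such component to a vertex.

\section{Tied graphs and gadgets}

The next definitions allow us to prove Theorems~\ref{main} and~\ref{equiv} together.

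\begin{DEF}
{\rm A {\bf tied graph} is a graph with a possibly empty collection of disjoint pairs of parallel edges, called {\bf tied pairs}. Two perfect matchings {\bf clash} if they have a common edge, or if some tied pair has one edge in each of them.}
\end{DEF}

\begin{DEF}\label{gadget}
{\rm Let $w\ge2$. A {\bf $w$-gadget} in $\GG_r$ is a triple $(G,z,F)$, where $G\in\GG_r$ is a tied graph, $z\in V(G)$, and $F$ is a set of $w$ edges at $z$, such that:
\begin{itemize}
\item[(i)] any two perfect matchings that both meet $F$ clash;
\item[(ii)] every tied edge at $z$ belongs to $F$, and if $w\ge3$, then no edge at $z$ is tied.
\end{itemize}
The gadget is Class I if $G$ is Class I.}
\end{DEF}

Our technical theorem says that an obstruction involving only two edges at one vertex can be spread to all perfect matchings of a graph.

\begin{THM}\label{tech}
Let $r\ge20$, and suppose that there is a $2$-gadget in $\GG_r$. Then there is a tied graph in $\GG_r$ in which any two perfect matchings clash. This graph can be chosen Class I if the gadget is Class I, and without tied pairs if the gadget has none.
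\end{THM}

Before proving Theorem~\ref{tech}, we deduce our first two results from it.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Clearly (b) implies (a). Suppose that (b) fails for a graph $G$ and edges $f_1,f_2$ at a vertex $z$. Then $(G,z,\{f_1,f_2\})$ is a $2$-gadget without tied pairs. By Theorem~\ref{tech}, statement (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Join two vertices by $2r$ parallel edges, tie two of these edges, and let $F$ be this pair. This gives a Class I $2$-gadget in $\GG_{2r}$. Since $2r\ge20$, Theorem~\ref{tech} provides a tied Class I graph $G\in\GG_{2r}$ in which any two perfect matchings clash.

Let $K$ be the graph $K_{r,r}$ with every edge doubled, which is a Class I graph in $\GG_{2r}$. For each vertex $v$ of $G$, divide $\partial(v)$ into $r$ pairs, including all the tied pairs at $v$. Then splice with a copy of $K$ at $v$ so that each of these pairs corresponds to a double edge of $K$. The effect is to replace $v$ by a set $A_v$ of $r$ vertices and a set $I_v$ of $r-1$ vertices. These two sets are completely joined by double edges, and each vertex of $A_v$ receives one pair from $\partial(v)$.

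Call the resulting graph $G^*$. By Lemma~\ref{splice}, it is a Class I graph in $\GG_{2r}$. It has multiplicity two, and each tied pair of $G$ has become a double edge. Tie all double edges of $G^*$, and let $U$ be the underlying simple graph of $G^*$.

\medskip
(1) Any two perfect matchings of $G^*$ clash.
\medskip

Indeed, a perfect matching of $G^*$ matches $I_v$ into $A_v$, so exactly one of its edges leaves $A_v\cup I_v$. It therefore induces a perfect matching of $G$. A clash between two induced matchings is also a clash in $G^*$.

Two disjoint perfect matchings of $U$ would lift to perfect matchings of $G^*$ that do not clash, so (1) gives (iii). The $2r$ color classes of $G^*$ give (ii). Each vertex of $G^*$ is incident either with $r$ double edges, or with $r-1$ double edges and two single edges. Hence its degree in $U$ is $r$ or $r+1$.

\medskip
(2) $U$ is $r$-connected.
\medskip

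Let $Y$ be a set of at most $r-1$ vertices. Suppose first that $Y=I_v$ for some $v$. The graph $G-v$ is connected by \eqref{half}, and each vertex of $A_v$ has a neighbor outside $A_v\cup I_v$. So $U-Y$ is connected. Otherwise, every set $(A_v\cup I_v)\setminus Y$ meets both $A_v$ and $I_v$, and so induces a connected graph. At most $2r-2$ edges of $G$ have an end in $Y$, and $G$ is $2r$-edge-connected. Thus $U-Y$ is again connected.

Finally, by (1), the construction can be repeated with $G^*$ in place of $G$. Each vertex of $G^*$ has at most one pair of untied edges, so a repetition does not increase the number of vertices of degree $r+1$ in the underlying simple graph. It multiplies the order by $2r-1$. After sufficiently many repetitions, (i) holds as well.
\end{proof}

\section{Proof of Theorem~\ref{tech}}

Fix $r\ge20$. We construct $w$-gadgets for all $w\le\lceil 2r/3\rceil$ by induction on $w$, and then combine three of them. Both steps splice gadgets into Class I graphs without tied pairs. By Lemma~\ref{splice}, the last sentence of Theorem~\ref{tech} will therefore follow automatically.

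\begin{LEM}\label{step}
Let $3\le w\le\lceil 2r/3\rceil$. If $\GG_r$ has a $w'$-gadget for every $w'$ with $2\le w'<w$, then it has a $w$-gadget.
\end{LEM}

\begin{proof}
Take six vertices $z,u,v,c_1,c_2,c_3$, with the subscripts of the $c_i$ read modulo $3$. Let $Q$ be the edge-disjoint union of the perfect matchings $N_1,\dots,N_r$, where
\[
N_t=\begin{cases}
\{zu,\ vc_t,\ c_{t+1}c_{t+2}\} & \text{if $t\le w$ and $t$ is odd},\\
\{zv,\ uc_t,\ c_{t+1}c_{t+2}\} & \text{if $t\le w$ and $t$ is even},\\
\{zc_t,\ uc_{t+1},\ vc_{t+2}\} & \text{if $t>w$}.
\end{cases}
\]
The multiplicities $\mu(z,u)$ and $\mu(z,v)$ are at most $\lceil w/2\rceil$, and all others are at most $\lceil w/3\rceil+\lceil(r-w)/3\rceil$. Both bounds are at most $r/3+2\le r/2$, so $Q\in\GG_r$ by Lemma~\ref{small}. Note that $u$ and $v$ are nonadjacent. Let $F$ be the set of the $w$ edges from $z$ to $\{u,v\}$.

Let $w_i$ be the number of edges from $c_i$ to $\{c_{i+1},c_{i+2}\}$. The triangle $c_1c_2c_3$ has $w$ edges in total, and each of its sides has multiplicity at least $\lfloor w/3\rfloor\ge1$. Since $w\le(2r+2)/3$ and $r\ge20$, it follows that
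\[
2\le w_i<w\qquad\text{and}\qquad w_i\le\frac{2w+2}{3}\le\frac{4r+10}{9}\le\frac r2 .
\]

For $i=1,2,3$, let $D_i$ be the graph on $\{c_i',p_i,q_i,s_i\}$ consisting of
\begin{itemize}
\item $w_i$ copies of the matching $\{c_i'p_i,\ q_is_i\}$,
\item $\lfloor(r-w_i)/2\rfloor$ copies of the matching $\{c_i'q_i,\ p_is_i\}$, and
\item $\lceil(r-w_i)/2\rceil$ copies of the matching $\{c_i's_i,\ p_iq_i\}$.
\end{itemize}
Then $D_i\in\GG_r$ by Lemma~\ref{small}. For each $i$ in turn, splice at $c_i$ and $c_i'$ so that the $w_i$ triangle edges at $c_i$ correspond to the edges $c_i'p_i$.

Next take disjoint $w_i$-gadgets $(G_i,z_i,F_i)$ for $i=1,2,3$. Splice at $q_i$ and $z_i$ so that the edges $q_is_i$ correspond to $F_i$. Call the final graph $G$; it belongs to $\GG_r$ by Lemma~\ref{splice}. A tied pair of $G_i$ at $z_i$ lies in $F_i$, so both of its edges now end at $s_i$. Hence all tied pairs of the $G_i$ remain parallel, and we take them as the tied pairs of $G$. None of them is incident with $z$.

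Put $X_i=V(G_i)\setminus\{z_i\}$ and $C_i=X_i\cup\{p_i,s_i\}$. Both sets have odd size. By construction, we have the following.

\medskip
(1) An edge leaving $C_i$ either ends in $\{z,u,v\}$ or joins $p_i$ to some $p_j$. An edge leaving $X_i$ ends in $\{z,u,v,p_i,s_i\}$, and it ends at $s_i$ precisely when it belongs to $F_i$.
\medskip

We claim that

\medskip
(2) if a perfect matching $M$ of $G$ meets $F$, then for at least two indices $i$ it induces a perfect matching of $G_i$ that meets $F_i$.
\medskip

The matching $M$ pairs $z$ with one of $u,v$. The other of these two vertices is matched into some set $C_l$. Let $i\ne l$. No vertex of $\{z,u,v\}$ is matched into $C_i$, and $|C_i|$ is odd. By (1), the vertex $p_i$ is therefore matched outside $C_i$. Now $s_i$ is the only vertex outside $X_i$ that can be matched into $X_i$. Since $|X_i|$ is odd, $M$ has exactly one edge in $\partial(X_i)$, and this edge belongs to $F_i$. This proves (2).

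Consider two perfect matchings of $G$ that meet $F$. By (2), there is an index $i$ for which both induce perfect matchings of $G_i$ meeting $F_i$. The induced matchings clash, and hence so do the original ones. Thus $(G,z,F)$ is a $w$-gadget.
\end{proof}

\begin{LEM}\label{last}
If $\GG_r$ has a $w$-gadget for every $w$ with $3\le w\le\lceil2r/3\rceil$, then it contains a tied graph in which any two perfect matchings clash.
\end{LEM}

\begin{proof}
Let $P$ be the edge-disjoint union, for $t=1,\dots,r$, of the perfect matchings $\{b_jx_{j+t}: j=1,2,3\}$, with subscripts modulo $3$. Each $\mu(b_j,x_i)$ is $\lfloor r/3\rfloor$ or $\lceil r/3\rceil$, so $P\in\GG_r$ by Lemma~\ref{small}. The number $w_i$ of edges from $x_i$ to $\{b_1,b_2\}$ satisfies $3\le w_i\le\lceil2r/3\rceil$.

For each $i$, splice with a $w_i$-gadget $(G_i,z_i,F_i)$ at $x_i$ and $z_i$ so that these $w_i$ edges correspond to $F_i$. The result lies in $\GG_r$. Since no edge at $z_i$ is tied, it inherits all tied pairs of the three gadgets.

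The three odd sets $V(G_i)\setminus\{z_i\}$ have no outside neighbors other than $b_1,b_2,b_3$. Hence a perfect matching has exactly one edge leaving each of them, and it induces a perfect matching of every $G_i$. The two induced matchings that use the edges at $b_1$ and $b_2$ meet the corresponding sets $F_i$. So for any two perfect matchings there is an index $i$ at which both induced matchings meet $F_i$, and they clash.
\end{proof}

Theorem~\ref{tech} now follows from Lemmas~\ref{step} and~\ref{last}.

\section{Extending prescribed edges}\label{sec:ext}

In this section we prove Theorem~\ref{extend}. Let $H$ be a matching covered graph, and let $L$ be a set of additional edges on $V(H)$. For a barrier $S$ of $H$, an edge of $L$ {\bf contributes} $1$ if its ends lie in different components of $H-S$, contributes $-1$ if both ends lie in $S$, and contributes $0$ otherwise. The {\bf surplus} $s_L(S)$ is the sum of these contributions.

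Regularity will be used only to show that surpluses are nonnegative. This weaker condition has the advantage that we can delete single edges during an induction.

\begin{LEM}\label{bip}
Let $H$ be a bipartite matching covered graph with sides $B$ and $K$, and let $z\in B$. Let $L$ be a set of additional edges such that $s_L(S)\ge0$ for every barrier $S$ of $H$ containing $z$. Then, for any distinct edges $f_1,\dots,f_k\in L$ at $z$, the graph $H+L$ has perfect matchings $M_i\ni f_i$ such that no edge of $L$ belongs to two of them.
\end{LEM}

\begin{proof}
We use induction on $|V(H)|+|L|$, and may assume that $k\ge1$. By (F3), every barrier containing $z$ is a subset of $B$. The sets $\{z\}$ and $B$ are both barriers. By (F2), $s_L(\{z\})=0$ for every $L$. The surplus $s_L(B)$ is the number of edges of $L$ inside $K$ minus the number inside $B$.

If some $f_i$ has an end in $K$, then (F3) gives a perfect matching $M_i$ with $M_i\cap L=\{f_i\}$. This edge contributes $0$ to every barrier containing $z$, so we may delete it and apply induction. Thus we assume that all the $f_i$ lie inside $B$.

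\medskip
\noindent{\bf Case I:} Some barrier $S\ni z$, other than $\{z\}$ and $B$, has $s_L(S)=0$.
\medskip

Contract each component of $H-S$ to a vertex, obtaining a bipartite matching covered graph $H_0$. Let $L_0$ consist of the edges of $L$ that do not lie inside a component. Since $S\ne B$, some component contains a vertex of $B$ together with its neighbors, so $H_0$ is smaller than $H$. A barrier of $H_0$ containing $z$ is a subset of $S$, and it is a barrier of $H$ with the same surplus. By induction, $H_0+L_0$ has perfect matchings $N_i\ni f_i$ that are pairwise disjoint on $L_0$.

Fix the vertex set $X$ of a component of $H-S$. Contract $V(H)\setminus X$ to a vertex $z^*$, obtaining a matching covered graph $H_X$ with sides $(B\cap X)\cup\{z^*\}$ and $K\cap X$. It is smaller than $H$ because $|S|\ge2$. Let $L_X$ consist of the edges of $L$ with at least one end in $X$. We claim that

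\medskip
(1) if $R\cup\{z^*\}$ is a barrier of $H_X$, where $R\subseteq X$, then $S\cup R$ is a barrier of $H$ and
\[
s_L(S\cup R)=s_L(S)+s_{L_X}(R\cup\{z^*\}).
\]

Indeed, $H[X]-R$ has $|R|+1$ odd components, so $H-(S\cup R)$ has $|S|+|R|$ of them. For the identity, we compare contributions edge by edge.
\begin{itemize}
\item An edge inside $X$ contributes $0$ to $s_L(S)$, and contributes equally to the other two terms.
\item An edge from $R$ to $V(H)\setminus X$ contributes one less to $s_L(S\cup R)$ than to $s_L(S)$, and contributes $-1$ to the last term.
\item Any other edge contributes equally to $s_L(S\cup R)$ and $s_L(S)$, and contributes nothing to the last term.
\end{itemize}
This proves (1).

As $s_L(S)=0$, the triple $(H_X,L_X,z^*)$ satisfies the hypothesis of the lemma. Let $g_i$ be the edge of $N_i$ leaving $X$. Those $g_i$ that belong to $L$ are distinct edges at $z^*$. By induction, they extend to perfect matchings of $H_X+L_X$ that are pairwise disjoint on $L_X$. Each remaining $g_i$ extends to a perfect matching of $H_X$. Adding these extensions to $N_i$, for all components $X$, gives the required matchings.

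\medskip
\noindent{\bf Case II:} Every barrier $S\ni z$, other than $\{z\}$ and $B$, has $s_L(S)\ge1$.
\medskip

Suppose that some edge of $L\setminus\{f_1,\dots,f_k\}$ has an end in $B$. Deleting it lowers each surplus by at most $1$ and does not lower $s_L(B)$, so induction applies. We may therefore assume that all edges of $L\setminus\{f_1,\dots,f_k\}$ lie inside $K$. We claim that

\medskip
(2) $H+L$ has a perfect matching $M_k$ containing $f_k$.
\medskip

Otherwise, apply (F1) after deleting the ends of $f_k$. We obtain a set $S$ containing both ends of $f_k$ such that $(H+L)-S$ has at least $|S|$ odd components. Each of them contains an odd component of $H-S$, so $S$ is a barrier of $H$. By (F2), $H-S$ has exactly $|S|$ components, and hence no edge of $L$ joins two of them. Since $f_k$ lies inside $S$, we get $s_L(S)<0$, a contradiction.

The only edge of $M_k$ inside $B$ is $f_k$. As $|B|=|K|$, the matching $M_k$ has exactly one edge $g$ inside $K$. Thus $M_k\cap L=\{f_k,g\}$. The edge $f_k$ contributes at most $0$ to any barrier containing $z$. So deleting $f_k$ and $g$ lowers the surplus of such a barrier by at most $1$, and it leaves $s_L(B)$ unchanged. Induction applied to $L\setminus\{f_k,g\}$ now gives $M_1,\dots,M_{k-1}$.
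\end{proof}

\begin{proof}[Proof of Theorem~\ref{extend}]
We may assume that $H$ contains every edge of $G$ parallel to one of its edges. Let $z$ be a common end of the $f_i$, and let $B$ be a maximal barrier of $H$ containing $z$. Contract each component of $H-B$ to obtain a bipartite matching covered graph $H'$. Let $L$ consist of the edges of $G$ outside $H$ that do not lie inside one of these components.

Let $S\ni z$ be a barrier of $H'$. Then $S\subseteq B$, the set $S$ is independent in $H$, and $H-S$ has exactly $|S|$ components, all odd. Summing over their vertex sets $X$, with cuts taken in the $r$-graph $G$, we get
\[
r|S|\le\sum_X d(X)=r|S|+2s_L(S).
\]
So $s_L(S)\ge0$. Apply Lemma~\ref{bip} to those $f_i$ that belong to $L$, and extend each of the other $f_i$ to a perfect matching of $H'$. The components of $H-B$ are factor-critical by (F2). Hence all these matchings can be completed, using edges of $H$, to perfect matchings $M_i\ni f_i$ of $G$.

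Any edge shared by two of the $M_i$ belongs to $H$ and is not incident with $z$. For each pair $x,y\ne z$ adjacent in $H$, at most $k$ of the matchings pair $x$ with $y$, and $\mu(x,y)\ge k$. Giving these matchings distinct edges between $x$ and $y$ makes $M_1,\dots,M_k$ pairwise disjoint.
\end{proof}

\begin{REM}
Case II depends on a positive surplus being at least the contribution of one edge. This is lost when a tied pair must be treated as a single edge that contributes $2$. The case $w=3$ of Lemma~\ref{step} shows the effect. Three tied pairs then serve three edges at $z$, but each perfect matching through one of these edges needs two of the three pairs.
\end{REM}

\section{Conclusion}

Theorem~\ref{main} shows that connectivity, of edges or of vertices, cannot bound the gap between half-integral and integral packings of perfect matchings. Consequently, a proof of Conjecture~\ref{con:T} must use more than high connectivity, near-regularity, and a large fractional packing. By Theorem~\ref{equiv}, it must in effect show that every pair of adjacent edges extends.

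On the other hand, for a given $r\ge20$, a single pair of adjacent edges that fails to extend in some graph of $\GG_r$ would yield a graph of $\GG_r$ without two disjoint perfect matchings. Theorem~\ref{extend} rules out such a pair when the multiple edges contain a spanning matching covered subgraph. A natural next step is to decide whether the same holds when the multiple edges merely form a connected spanning subgraph.

\end{document}
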